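\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\hV}{\hat V}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\momega}{\boldsymbol{\omega}}
\newcommand{\mtau}{\boldsymbol{\tau}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{\stackrel{\mathrm{def.}}{=}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}{\medskip\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\title{Existence of foliated backgrounds for M-theory compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

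\begin{document}
\maketitle

\begin{abstract}
We determine which compact eight-manifolds carry an everywhere non-chiral solution of the supersymmetry conditions for flux compactifications of M-theory to $\AdS_3$. They are {\em exactly} the spin manifolds which fiber over the circle and have vanishing $\hat A$-genus. On such a manifold, {\em every} nowhere-vanishing closed one-form and every homotopy class of $G_2$ structures on its kernel arise from a smooth solution. We also find the closure of the set of solutions, among smooth fields, in each H\"older topology $C^\alpha$. One of the four supersymmetry equations is lost in the limit precisely when $\alpha\le 1/2$. The magnetic Bianchi identity and the equations of motion are not imposed.
\end{abstract}

\section{Introduction}

By adding rapid oscillations to leafwise $G_2$ structures, we solve the global existence problem for the supersymmetry conditions of warped $\AdS_3$ compactifications of eleven-dimensional supergravity, when the internal spinor is nowhere chiral.

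The local form of these conditions was found in \cite{MS,Tsimpis}. Babalic and Lazaroiu \cite{BL,g2} showed that a nowhere chiral solution on a compact eight-manifold $M$ amounts to a foliation, defined by a closed one-form $\momega$, together with a leafwise $G_2$ structure and other data subject to a nonlinear system of partial differential equations. They also gave necessary topological conditions: the class of $\momega$ must satisfy Latour's criterion, and $\chi(M)=p_1^2-4p_2=0$. These conditions concern the existence of a one-form and of a spinor. They do not say whether the nonlinear system can be solved. Later work treats chiral loci \cite{sing}, a variational formulation \cite{AS}, extended supersymmetry \cite{Ashmore} and families of special solutions (for example \cite{Gregory}). To our knowledge, no general existence theorem has been available.

We prove that there is {\em no further obstruction} (Theorem 1). The form $\momega$ can be prescribed exactly, whether its leaves are compact or dense, with no Diophantine assumption on its periods. This follows from a stronger approximation result (Theorem 2). In suitable variables, three of the four supersymmetry equations are linear, and any solution of those three is a $C^{1/2}$ limit of solutions of all four. The exponent $1/2$ is optimal. Like the theorem of \cite{BL} recalled below, our results concern the supersymmetry conditions alone. The final remark explains why they cannot hold once all field equations are added.

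Several ingredients come from elsewhere. To solve the linear equations, we adapt to foliations the $h$-principle for coclosed $G_2$ structures of Crowley and Nordstr\"om \cite{CN}, in the convex integration form of Mayther \cite{Mayther}, and we use an argument of Calabi \cite{Calabi}. Our waves are analogues of Nash's spirals \cite{Nash} and of the Beltrami waves of \cite{DS}. Correcting an oscillatory ansatz to an exact solution is familiar from general relativity \cite{HL,Touati}, while uniformly local norms and frequency filters are used as in \cite{Kato,Schneider}. The main new step is the exact solution of the fourth equation (Proposition 3).

\paragraph{Notations and conventions.}
$M$ is a compact, connected and oriented eight-manifold without boundary, and $\kappa>0$ is fixed. Fields are smooth unless stated otherwise, and we follow the conventions of \cite{BL}. The eleven-dimensional metric and field strength are $e^{2\Delta}(g_3+g)$ and $e^{3\Delta}(\nu_3\wedge f+F)$. Here $g_3$ is the $\AdS_3$ metric with Ricci tensor $-8\kappa^2g_3$ and volume form $\nu_3$, the metric $g$ on $M$ has volume form $\nu$, and $\Delta,f,F$ are forms on $M$ of degrees $0,1,4$. The supersymmetry conditions for the internal Majorana spinor $\xi$ are:
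\begin{equation}\label{susy}
\boxed{\begin{aligned}
&\nabla^S_X\xi+\Big[\tfrac14\gamma(X\lrcorner F)+\tfrac14\gamma((X_\sharp\wedge f)\nu)+\kappa\gamma(X\lrcorner\nu)\Big]\xi=0\quad\text{for all }X,\\
&\Big[\tfrac12\gamma(\dd\Delta)-\tfrac16\gamma(\iota_f\nu)-\tfrac1{12}\gamma(F)-\kappa\gamma(\nu)\Big]\xi=0,
\end{aligned}}
\end{equation}
where $\gamma$ is Clifford multiplication. Solutions have constant norm, which we set to one.

\section{Geometric analysis}

\paragraph{The structure defined by a non-chiral spinor.}
By a {\em structure} we mean a tuple $(g,\Delta,b,\hV,\varphi)$, where $b$ is a function with $|b|<1$, $\hV$ is a unit one-form, and $\varphi$ is the associative form of a $G_2$ structure on $\cD=\ker\hV$ compatible with $g$ and with $\nu_\top=\ast\hV$. We put:
\[
n=\hV^\sharp,\qquad V=\sqrt{1-b^2}\,\hV,\qquad \psi=\ast_\perp\varphi,\qquad \momega=4\kappa e^{3\Delta}V.
\]
Forms on $\cD$ are extended to $M$ so as to be annihilated by $n$. The symbols $\ast_\perp$ and $\dd_\perp$ denote the leafwise operators, and a one-form splits as $\beta=\beta_\top\hV+\beta_\perp$, so that $\ast\beta=\beta_\top\nu_\top-\hV\wedge\ast_\perp\beta_\perp$.

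By \cite{g2}, a structure encodes $g$, $\Delta$, a spin structure and, up to sign, a nowhere chiral unit spinor $\xi$. We call it {\em supersymmetric} if $\xi$ solves \eqref{susy} for some $f$ and $F$. Define $H=\nabla_nn$ and $AX=-\nabla_Xn$ for $X\in\cD$, and define $\vartheta$ by $(\nabla_n\varphi)|_\cD=3\iota_\vartheta\psi$.

\paragraph{Theorem \cite{BL,g2}.}
A structure is supersymmetric if and only if $\cD$ is integrable and:
\begin{align*}
&H_\sharp=3(\dd\Delta)_\perp-\frac{b(\dd b)_\perp}{\|V\|^2},\qquad
\mathrm{tr}A=12(\dd\Delta)_\top-\frac{b(\dd b)_\top}{\|V\|^2}-\frac{8\kappa b}{\|V\|},\\
&\vartheta=\frac b2(\dd\Delta)_\perp-\frac{1+b^2}{6\|V\|^2}(\dd b)_\perp,\qquad
\mtau_1=-\frac32(\dd\Delta)_\perp,\qquad\mtau_2=0,\\
&\mtau_0=\frac4{7\|V\|}\Big[2\kappa(3+b^2)-\frac{3b}2\|V\|(\dd\Delta)_\top+\frac{1+b^2}{2\|V\|}(\dd b)_\top\Big],
\end{align*}
where $\dd_\perp\varphi=\mtau_0\psi+3\mtau_1\wedge\varphi+\ast_\perp\mtau_3$ and $\dd_\perp\psi=4\mtau_1\wedge\psi+\ast_\perp\mtau_2$ define the torsion classes. The fluxes are then unique, and $\mathbf f\eqdef e^{3\Delta}f=\momega+\dd(e^{3\Delta}b)$.

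\paragraph{Some $G_2$ algebra.}
We use the following standard facts \cite{Bryant}. Coassociative forms make up an open $\mathrm{GL}(7,\R)$-orbit, whose elements we call {\em positive}. On an oriented space, a positive form $\psi$ determines a metric, a volume form $\mathrm{vol}_\psi$ and $\varphi$. The first variation of $\mathrm{vol}_\psi$ involves only $\pi_1\delta\psi$, where $\pi_1,\pi_7,\pi_{27}$ project on the irreducible summands. Symmetric endomorphisms map $\varphi$ into $\Lambda^3_1\oplus\Lambda^3_{27}$, which is annihilated by $\varphi\wedge{}$, and $\Lambda^3_{27}=\{\eta\,|\,\eta\wedge\varphi=0,\ \eta\wedge\psi=0\}$. Identifying vectors and covectors, one has:
\begin{equation}\label{alg}
\delta\varphi=\ast_\perp\big(\tfrac34\pi_1+\pi_7-\pi_{27}\big)\delta\psi,\qquad
\varphi\wedge\iota_Y\psi=-4\ast_\perp Y,\qquad
\varphi\wedge\iota_Y\varphi=\pm2\ast_\perp\iota_Y\varphi.
\end{equation}
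The last sign depends on conventions and will play no role.

\subsection{Two global problems}

The theorem above leaves two questions open.

\paragraph{Problem 1.} Find all pairs $(M,\momega)$ which arise from supersymmetric structures.

\paragraph{Problem 2.} Find all structures which are limits of supersymmetric ones.

\medskip
To state the answers, we first rewrite the conditions with exterior derivatives.

\subsection{Separating the linear constraints}

Introduce the functions:
\[
u\eqdef e^{3\Delta/2}\|V\|,\qquad w\eqdef b/u^2,
\]
and the seven-form:
\begin{equation}\label{E}
\boxed{E\eqdef\varphi\wedge\dd\varphi-2u^2\ast\dd w-\frac{8\kappa(3+b^2)}{\|V\|}\,\nu_\top.}
\end{equation}

\paragraph{Proposition 1.}
A structure is supersymmetric if and only if $E=0$ and:
\begin{equation}\label{lin}
\boxed{\dd(e^{3\Delta}V)=0,\qquad V\wedge\dd(e^{6\Delta}\psi)=0,\qquad \dd(e^{12\Delta}\ast V)=8\kappa\,e^{12\Delta}b\,\nu.}
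\end{equation}

\noindent This is the system of \cite{MS}, as corrected in \cite[eq.~(2.23)]{AS}, with $f$ eliminated. We derive it to fix the signs.

\pf
Since $\iota_n\dd\hV=H_\sharp$, the first equation says that $\cD$ is integrable and that $H_\sharp=\dd_\perp\log(e^{3\Delta}\|V\|)$. This is the condition on $H$. The second equation gives the conditions on $\mtau_1$ and $\mtau_2$. The third gives the condition on $\mathrm{tr}A=-\mathrm{div}\,n$.

When $\cD$ is integrable, $A$ is symmetric, so $\iota_n\dd\varphi=3\iota_\vartheta\psi$ modulo $\Lambda^3_1\oplus\Lambda^3_{27}$. Writing $\dd\varphi=\dd_\perp\varphi+\hV\wedge\iota_n\dd\varphi$ and using \eqref{alg}, we find:
\[
\varphi\wedge\dd\varphi=7\mtau_0\nu_\top-12\ast\vartheta.
\]
Since $u^2\dd w=\frac{1+b^2}{\|V\|^2}\dd b-3b\,\dd\Delta$, the two components of $E=0$ are the conditions on $\mtau_0$ and $\vartheta$.
\epf

\paragraph{Definition.} A {\em subsolution} is a structure which satisfies \eqref{lin}.

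\medskip
The following results solve the two problems.

\paragraph{Theorem 1.}
Let $\momega$ be a closed one-form on $M$. Then (A) holds if and only if (B) holds:
\begin{description}
\item[(A)] For some spin structure and some $g,\Delta,f,F$, equations \eqref{susy} have an everywhere non-chiral unit solution with $4\kappa e^{3\Delta}V=\momega$.
\item[(B)] The form $\momega$ has no zeros, $M$ is spin and $\hat A(M)=0$.
\end{description}
When these hold, every homotopy class of $G_2$ structures on the oriented bundle $\ker\momega$ is realized by such a solution.

\paragraph{Theorem 2.}
Consider any structure on $M$.
\begin{enumerate}
\item For $0\le\alpha\le1/2$, it is a $C^\alpha$ limit of supersymmetric structures if and only if it is a subsolution. The approximating structures can then be chosen with the same $\momega$.
\item For $1/2<\alpha\le1$, it is such a limit if and only if it is itself supersymmetric.
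\end{enumerate}

\paragraph{Linear variables.}
Fix a nowhere-vanishing closed one-form $\theta=\momega/4\kappa$, and let $\cD=\ker\theta$. To a structure with $e^{3\Delta}V=\theta$, associate:
\[
z=(\Psi,\Theta,\Xi)\eqdef\big(e^{6\Delta}\psi|_\cD,\ e^{12\Delta}\ast V,\ e^{12\Delta}b\,\nu\big),
\]
which is a section of $\Lambda^4\cD^\ast\oplus\Lambda^7T^\ast M\oplus\Lambda^8T^\ast M$. Since $\mathrm{vol}_\Psi=e^{21\Delta/2}\nu_\top$, we have:
\begin{equation}\label{uw}
u=\frac{\theta\wedge\Theta}{\theta\wedge\mathrm{vol}_\Psi},\qquad w=\frac{\Xi}{\theta\wedge\Theta}.
\end{equation}
Let $\cU$ be the open subset of this bundle on which $\Psi$ is positive, $\theta\wedge\Theta>0$ and $u^2|w|<1$, with $u,w$ given by \eqref{uw}.

\paragraph{Proposition 2.}
Structures with $e^{3\Delta}V=\theta$ correspond bijectively, by a smooth pointwise map, to sections of $\cU$. The subsolutions are the sections which satisfy:
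\begin{equation}\label{lin2}
\boxed{\dd_\perp\Psi=0,\qquad\dd\Theta=8\kappa\,\Xi.}
\end{equation}

\pf
Given $z$, put $b=u^2w$, $e^{3\Delta}=u^2/(1-b^2)$ and $\psi=e^{-6\Delta}\Psi$. The last form determines $g|_\cD$ and $\varphi|_\cD$. The kernel of $\Theta$ is a line transverse to $\cD$. Take the unit normal $n$ on this line, with $\theta(n)=e^{3\Delta}\sqrt{1-b^2}$. Then $\Theta$ and $e^{12\Delta}\ast V$ have the same kernel and the same product with $\theta$, so they agree. This construction inverts the map above, and \eqref{lin2} restates \eqref{lin}.
\epf

\subsection{Solving the nonlinear constraint}

We regard $E$ as a function of $z$. In the next statement, norms refer to a fixed auxiliary metric and connection.

\paragraph{Proposition 3.}
For each compact set $\cK\subset\cU$ there is a constant $C_\cK$ with the following property. Let $z_0$ be a subsolution with values in $\cK$, let $\varsigma>0$, and let $e\in\Omega^7(M)$ satisfy $|e|\le\varsigma$. Then for all sufficiently small $\eps>0$ there is a smooth subsolution $z_\eps$ such that:
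\begin{equation}\label{main}
\boxed{E(z_\eps)=E(z_0)+e,\qquad \|z_\eps-z_0\|_{C^0}+\eps\|z_\eps-z_0\|_{C^1}\le C_\cK\sqrt{\varsigma\eps}.}
\end{equation}

The proof occupies this subsection. We add waves of length $\eps$ and height $\sqrt\eps$, whose self-interaction in $\varphi\wedge\dd\varphi$ produces $e$. To remove the remaining error, we invert the linearized equation uniformly in $\eps$. Leafwise frequencies away from zero are handled by a Dirac-type symbol. The others are handled by modulating the amplitudes and phases of the waves.

\paragraph{The linear and quadratic terms.}
From now on, $g,\varphi,u,\ldots$ are those of $z_0$, and $\nabla$ is a metric connection preserving $\hV$ and $\varphi$. The operator $E$ is quasilinear of first order:
\[
E(z_0+v)-E(z_0)=\cA(v)\nabla v+\cB(v),
\]
where $\cA,\cB$ are smooth fiber maps and $\cB(0)=0$. Put:
\[
\cL v=\cA(0)\nabla v,\qquad \cQ(v,v')=(\cA'(0)v)\nabla v'+(\cA'(0)v')\nabla v.
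\]
Equations \eqref{lin2} are preserved when we add:
\[
Pq\eqdef\big(\dd_\perp q_1,\ \theta\wedge\dd_\perp q_2+8\kappa q_3,\ \dd q_3\big),\qquad q\in\Omega^3(\cD)\oplus\Omega^5(\cD)\oplus\Omega^7(M).
\]
For $x\in M$, a subscript $x$ denotes the constant coefficient operator on $T_xM$ obtained by freezing the principal part. Thus $P_x$ omits the term $8\kappa q_3$. Likewise, $\cL_xv$ and $\frac12\cQ_x(v,v)$ are the linear and quadratic Taylor terms of $\varphi\wedge\dd\varphi-2u^2\ast\dd w$ about the constant field $z_0(x)$. In particular:
\begin{equation}\label{Lx}
\cL_xv=-\dd(\varphi\wedge\delta\varphi)-2u^2\ast\dd\,\delta w,
\end{equation}
where $\delta\varphi,\delta w$ are the first variations along $v$. We write covectors as $K=\tau\hV+k$ with $k\in\cD^\ast$, and identify $W\in\Lambda^4\cD^\ast$ with $(W,0,0)$.

\paragraph{Lemma 1.}
\begin{enumerate}
\item[(a)] Let $W,W'$ take values in $\Lambda^4_{27}$, and put $\eta=-e^{-6\Delta}\ast_\perp W$ and $\eta'=-e^{-6\Delta}\ast_\perp W'$. Then $\cL_xW=0$ and:
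\begin{equation}\label{Qx}
\cQ_x(W,W')=\eta\wedge\dd\eta'+\eta'\wedge\dd\eta+\dd\,c(W,W'),
\end{equation}
for a symmetric bilinear map $c$ with values in $\Lambda^6\cD_x^\ast$.
\item[(b)] If $v=(0,0,\delta\Xi)$, then $\cL_xv=-2u^2\ast\dd\big(\delta\Xi/(\theta\wedge\Theta)\big)$.
\item[(c)] For $k\ne0$, the Fourier symbol of $\cL_xP_x$ has a real, even right inverse $m=(m_1,m_2,m_3)$, smooth in $(x,K)$. Each of $m_1,m_2$ is the product of a factor homogeneous of degree $-1$ in $k$ and a factor homogeneous of degree $-1$ in $K$. The component $m_3$ is homogeneous of degree $-2$ in $K$. The factors depending on $K$ are smooth for all $K\neq0$.
\end{enumerate}

\pf
(a) A variation of $\Psi$ leaves $w$ and the normal line unchanged. If it lies in $\Lambda^4_{27}$, it also leaves $u,b,\Delta$ unchanged to first order. By \eqref{alg}, the new associative form is $\varphi+\eta+\frac12\varphi''(W,W)+\ldots$, where all terms are leafwise forms. Now use $\varphi\wedge\eta=0$ and put $c=-\varphi\wedge\varphi''$.

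(b) Such a variation only rescales $\varphi$, and $\varphi\wedge\varphi=0$.

(c) Up to an overall sign, the symbol is obtained by replacing $\dd$ with $K\wedge{}$. We consider the three components of $q$ in turn.

For $\delta\Psi=k\wedge q_1$, we have $\delta w=0$ and $\varphi\wedge\delta\varphi=-\ast_\perp\beta$, where $\beta\in\cD^\ast$ corresponds to $\pi_7\delta\Psi$ under an isomorphism. Every $\beta$ occurs, because the adjoint map $\beta\mapsto\iota_k(\beta\wedge\varphi)$ is injective. Indeed, suppose that $\langle k,\beta\rangle\varphi=\beta\wedge\iota_k\varphi$. Wedging with $\beta$ gives $\langle k,\beta\rangle=0$, and then $\beta=0$ because $\iota_k\varphi$ has rank six.

The variation $\delta\Theta=\theta\wedge k\wedge q_2$ leaves $u$ and $w$ fixed. It replaces $n$ by $n+Y$, where $Y\in\cD$ is an arbitrary vector orthogonal to $k$. Hence $\delta\varphi=-\hV\wedge\iota_Y\varphi$.

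Finally, $\delta\Xi=K\wedge q_3$ gives an arbitrary value to $\hat w=2u^2\delta w$.

By \eqref{alg} and \eqref{Lx}, the sum of these contributions is:
\[
\big(\langle k,\beta\rangle-\tau\hat w\big)\nu_\top+\hV\wedge\ast_\perp\big(\tau\beta\pm2k\times Y+\hat wk\big),
\]
where $\times$ is the $G_2$ cross product. Take $\pm2Y$ to be the part of $\beta$ orthogonal to $k$. Since $|k\times\beta|^2=|k|^2|\beta|^2-\langle k,\beta\rangle^2$, the squared norm of this seven-form is $|K|^2(|\beta|^2+\hat w^2)$. The resulting map of eight-dimensional spaces is therefore invertible. Solve for $(\beta,\hat w)$, and then take the $q_1,q_2,q_3$ of least norm which produce $\beta,Y,\hat w$.
\epf

For $k\neq0$, let $\cW_k=\{W\in\Lambda^4_{27}\,|\,k\wedge W=0\}$, and let $\Pi_k$ be the orthogonal projector of $\Lambda^4\cD^\ast$ onto $\cW_k$.

\paragraph{Lemma 2.}
The space $\cW_k$ has dimension $12$, and $|k|^4\Pi_k$ is a homogeneous polynomial of degree four in $k$. For each unit $\eta\in\ast_\perp\cW_k$ and each choice of sign, there is a unit $\tilde\eta\in\ast_\perp\cW_k$, depending smoothly on $(k,\eta)$, with $-\eta\wedge\tilde\eta=\pm\ast_\perp k/|k|$.

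\pf
Take $|k|=1$. The forms $J=\iota_k\varphi$, $\Upsilon_+=\iota_k(k\wedge\varphi)$ and $\Upsilon_-=\iota_k\psi$ define an $\mathrm{SU}(3)$ structure on $k^\perp\subset\cD$, with:
\begin{equation}\label{su3}
\varphi=k\wedge J+\Upsilon_+,\qquad\psi=\pm\tfrac12J^2+k\wedge\Upsilon_-.
\end{equation}
Thus $\ast_\perp\cW_k$ consists of the three-forms on $k^\perp$ whose products with $J$ and $\Upsilon_\pm$ vanish. These are the real primitive forms of type $(2,1)+(1,2)$. They make up a twelve-dimensional space preserved by the Hodge operator $\ast_6$ of $k^\perp$, so we can take $\tilde\eta=\mp\ast_6\eta$. The projector onto this space is:
\[
\eta\mapsto\eta_k-\tfrac12J\wedge(J\lrcorner\eta_k)-\tfrac14\langle\eta,\Upsilon_+\rangle\Upsilon_+-\tfrac14\langle\eta,\Upsilon_-\rangle\Upsilon_-,\qquad\eta_k=\iota_k(k\wedge\eta).
\]
Its terms have degrees $2,4,4,2$ in $k$, which proves the claim about $\Pi_k$.
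\epf

Since $|k|^6\Pi_k=k\wedge\iota_k(|k|^4\Pi_k)$, there is a leafwise differential operator $B'$ of order five such that $B\eqdef\dd_\perp B'$, acting on $\Omega^4(\cD)$, has principal Fourier symbol $|k|^6\Pi_k$. Adding $Bp$ to $\Psi$ preserves \eqref{lin2}. Moreover, $(\pi_1+\pi_7)B$ has order at most five.

\paragraph{Norms.}
We use uniformly local Sobolev norms at scale $\eps$:
\[
\|v\|_l^2=\sup_{x\in M}\ \eps^{-8}\sum_{j\le l}\int_{\mathrm{dist}(x,\cdot)<\eps}|(\eps\nabla)^jv|^2\,\nu.
\]
On $\R^8$ we use the same notation with $\eps=1$. Sobolev's theorem on unit balls shows that $\|\cdot\|_5$ controls the supremum and satisfies the usual product and composition estimates, uniformly in $\eps$. For potentials, we put:
\[
\tn{(p,q)}=\sum_{j\le6}\|(\eps\nabla^\perp)^jp\|_6+\sum_{j\le1}\|(\eps\nabla^\perp)^j(q_1,q_2)\|_6+\|q_3\|_7,
\]
where $\nabla^\perp$ differentiates only along $\cD$. Unless stated otherwise, constants below may depend on $z_0,e,\varsigma$, but not on $\eps$ or $x$.

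We look for $z_\eps=z_0+v(p,q)$, where:
\[
v(p,q)=\eps^{1/2}W+\eps Z,\qquad W=\eps^6Bp,\qquad Z=\eps Pq.
\]
This ansatz satisfies \eqref{lin2} identically, and $\|W\|_6+\|Z\|_6\le C\tn{(p,q)}$. Also, $\|(\pi_1+\pi_7)W\|_6\le C\eps\tn{(p,q)}$, while $\cL\pi_{27}W=0$ by Lemma 1(a). Hence $\|\cL W\|_5\le C\tn{(p,q)}$. Taylor's formula now gives:
\begin{equation}\label{exp}
E(z_0+v(p,q))-E(z_0)=\eps\cL Z+\frac\eps2\cQ(W,W)+O(\eps^{1/2}).
\end{equation}
Apart from $\eps^{1/2}\cL W$, the remainder is $\eps^{1/2}$ times a smooth function of $x$, $\eps^{1/2}$, $W$, $Z$, $\eps\nabla W$ and $\eps\nabla Z$. Thus both the remainder and its Fr\'echet derivative in $(p,q)$ are $O(\eps^{1/2})$ in $\|\cdot\|_5$, uniformly on sets bounded in $\tn{\cdot}$.

\paragraph{An approximate solution.}
Fix a finite cover of $M$ by coordinate balls with coordinates $(t,x^1,\ldots,x^7)$ in which $\theta=\dd t$. Fix subordinate cutoffs $\varrho$ whose squares sum to one. In each chart, consider the fourteen functions $s$ given by $x^l$ and $x^l+t$, and the seven-forms:
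\[
\rho_s=\dd s\wedge\ast_\perp\dd_\perp s/|\dd_\perp s|.
\]
The differences $\rho_{x^l+t}-\rho_{x^l}$ span $\hV\wedge\Lambda^6\cD^\ast$, and each $\rho_s$ has a nonzero component along $\nu_\top$. Hence the $\rho_s$ span $\Lambda^7T^\ast M$. Near the support of $\varrho$ we can thus write $e=\sum_se_s\rho_s$, with $e_s$ smooth and $|e_s|\le C_1\varsigma$.

Let $j$ run over all triples consisting of a chart, a function $s$ and a sign $\pm$. Put:
\[
s_j=\lambda_js,\qquad K_j=\dd s_j,\qquad k_j=\dd_\perp s_j,\qquad a_j=\varrho\sqrt{(C_1\varsigma\pm e_s/2)/\lambda_j}.
\]
Choose the positive constants $\lambda_j$ to increase so fast that, on the supports of the relevant amplitudes:
\begin{equation}\label{sep}
|k_j|\ge1,\qquad|k_i\pm k_j|\ge1\quad(i\ne j).
\end{equation}
The constants $C_1$ and $\lambda_j$ can be chosen to depend only on $\cK$.

The charts are contractible, so Lemma 2 provides smooth unit sections $\eta_j,\tilde\eta_j$ of $\ast_\perp\cW_{k_j}$ with:
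\[
N_j\eqdef-\eta_j\wedge\tilde\eta_j=\pm\ast_\perp k_j/|k_j|,
\]
the sign being that of $j$. By construction, $\sum_ja_j^2K_j\wedge N_j=e$. Define:
\[
W_j=-e^{6\Delta}a_j\ast_\perp\big(\eta_j\cos(s_j/\eps)+\tilde\eta_j\sin(s_j/\eps)\big),\qquad W^\circ=\sum_jW_j,\qquad p^\circ=\sum_j|k_j|^{-6}W_j.
\]
Then $\|\eps^6Bp^\circ-W^\circ\|_6=O(\eps)$.

Let a dot denote differentiation with respect to the phase. The form $\eta(\phi)=\eta_j\cos\phi+\tilde\eta_j\sin\phi$ satisfies, for every covector $K$:
\begin{equation}\label{spiral}
\eta\wedge K\wedge\dot\eta=K\wedge N_j,\qquad\eta\wedge\eta=\dot\eta\wedge\dot\eta=0.
\end{equation}
By \eqref{Qx} and \eqref{spiral}, $\frac\eps2\cQ(W^\circ,W^\circ)$ equals $e+O(\eps)$ plus finitely many terms $r\cos(s/\eps)$ and $r\sin(s/\eps)$. In these terms $r$ is smooth and independent of $\eps$, while $s=s_i\pm s_j$ satisfies $|\dd_\perp s|\ge1$ on the support of $r$. Let $q^\circ$ be the sum of the corresponding terms $-m(\dd s)r\cos(s/\eps)$ and $-m(\dd s)r\sin(s/\eps)$, with $m$ as in Lemma 1(c). Then $\tn{(p^\circ,q^\circ)}\le C$, and \eqref{exp} gives:
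\begin{equation}\label{approx}
\|E(z_0+v(p^\circ,q^\circ))-E(z_0)-e\|_5=O(\eps^{1/2}).
\end{equation}

\paragraph{Inverting the linearization on a tangent space.}
The leading part of the derivative of \eqref{exp} at $(p^\circ,q^\circ)$ is:
\[
T(p,q)=\eps^2\cL Pq+\eps\cQ(W^\circ,\eps^6Bp).
\]
Give $T_xM$ orthonormal coordinates $y=(y^0,y')$ with $\dd y^0=\hV_x$. Let $W_{j,x}$ be the plane wave obtained from $W_j$ by freezing its coefficients at $x$ and replacing its phase by $s_j(x)/\eps+K_j(x)\cdot y$. It is understood to be zero if $a_j(x)=0$. Put $W_x=\sum_jW_{j,x}$ and:
\[
T_x(p,q)=\cL_xP_xq+\cQ_x(W_x,B_xp).
\]

\paragraph{Lemma 3.}
For $0<\delta\le1/4$, there is a linear operator $G_x$, defined on seven-forms $r\in H^5(\R^8)$, such that:
\[
\tn{G_xr}\le C_\delta\|r\|_5,\qquad\|T_xG_xr-r\|_5\le C\delta\|r\|_5,
\]
where $C$ is independent of $\delta$.

\pf
Write $D=-i\partial_y$ and $D'=-i\partial_{y'}$. We use two facts about the uniformly local norms. First, convolution with a finite measure is bounded by its total variation. Second, a Fourier multiplier which is bounded together with all its derivatives defines a bounded operator. Indeed, multiplication by such a function is bounded on $H^{-5}$. The operator is therefore bounded for each norm $\|\langle y-y_0\rangle^{-5}r\|_{L^2}$, uniformly in $y_0$, and the supremum of these norms is equivalent to $\|r\|_0$. Here $\langle y\rangle=(1+|y|^2)^{1/2}$.

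{\em Low frequencies.} Let $\chi_0(k)$ be a radial cutoff, equal to one for $|k|\le1/2$ and to zero for $|k|\ge1$. Put:
\[
r^{\rm lo}=\chi_0(D'/\delta)r,\qquad\sigma=(1-\partial_0^2)^{-1}r^{\rm lo}=\sigma_0\nu_\top+\dd y^0\wedge\sigma_1,
\]
with $\sigma_1$ a leafwise six-form. By the first fact, $\sigma$ and each of its $y'$-derivatives are bounded in $\|\cdot\|_7$ by a multiple of $\|r\|_5$, uniformly in $\delta$. By Lemma 1(b), a suitable constant multiple $q^{\rm lo}$ of $(0,0,\sigma_0\nu_\top)$ satisfies $\cL_xP_xq^{\rm lo}=-\ast\dd\partial_0\sigma_0$. Therefore:
\begin{equation}\label{low}
r^{\rm lo}=\cL_xP_xq^{\rm lo}+\rho+\dd N,\qquad N\eqdef-\partial_0\sigma_1,\quad\rho\eqdef\sigma+\dd_\perp\partial_0\sigma_1+\ast\dd_\perp\partial_0\sigma_0.
\end{equation}
The forms $\rho,N$ and their $y'$-derivatives are bounded in $\|\cdot\|_6$ by multiples of $\|r\|_5$, again uniformly in $\delta$.

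{\em Modulating the waves.} Choose a chart for which $\varrho(x)^2$ is at least the reciprocal of the number of charts. Its amplitudes $a_j(x)$ have a positive lower bound independent of $x$. Summing over the waves of this chart, put:
\[
W'=\sum_j\big(\mu_jW_{j,x}+\tilde\mu_j\dot W_{j,x}\big),
\]
where $\mu_j,\tilde\mu_j$ are functions. Equations \eqref{Qx} and \eqref{spiral} give:
\begin{equation}\label{mod}
\cQ_x(W_x,W')=\sum_j2a_j^2\mu_jK_j\wedge N_j+\dd\sum_j\big(a_j^2\tilde\mu_jN_j+\mu_j\bar c_j\big)+r^{\rm osc}.
\end{equation}
Here $\bar c_j\in\Lambda^6\cD_x^\ast$ is the phase average of $c(W_{j,x},W_{j,x})$; the average of $c(W_{j,x},\dot W_{j,x})$ is zero. Each term of $r^{\rm osc}$ is a factor $e^{i(\pm K_i\pm K_j)\cdot y}$, with $|\pm k_i\pm k_j|\ge1$ by \eqref{sep}, times a constant coefficient operator of order at most one applied to $\mu_j$ or $\tilde\mu_j$.

The forms $K_j\wedge N_j$ span $\Lambda^7T_x^\ast M$, and the $N_j$ span $\Lambda^6\cD_x^\ast$. We can thus choose the $\mu_j$ as pointwise linear functions of $\rho$ so that the first sum in \eqref{mod} is $\rho$. We then choose the $\tilde\mu_j$ as pointwise linear functions of $(\rho,N)$ so that the second sum is $N$. These linear maps are bounded uniformly in $x$. It follows that $\|W'\|_6+\|r^{\rm osc}\|_5\le C\|r\|_5$. The Fourier transforms of $\mu_j,\tilde\mu_j$ are supported in $|k|\le\delta$, so those of $W'$ and $r^{\rm osc}$ are supported in $|k|\ge3/4$.

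{\em The remaining frequencies.} Let $\tilde m(K)=(1-\chi_0(2k/\delta))m(K)$, and define $G_xr=(p,q)$ by:
\[
p=|D'|^{-6}W',\qquad q=q^{\rm lo}+\tilde m(D)\big(r-r^{\rm lo}-r^{\rm osc}\big).
\]
By Lemma 1(c), the first two components of $\tilde m(D)$ gain one arbitrary derivative and one leafwise derivative. The third gains two arbitrary derivatives. The second fact then gives $\tn{G_xr}\le C_\delta\|r\|_5$. The argument of $\tilde m(D)$ has Fourier support in $|k|\ge\delta/2$, where $\tilde m=m$. Hence \eqref{low} and \eqref{mod} imply:
\[
T_xG_xr-r=\cQ_x\big(W_x,(\Pi_{D'}-1)W'\big).
\]
The field $W'$ is a sum of terms $e^{\pm iK_j\cdot y}\mu\,U$, where $\mu$ is $\mu_j$ or $\tilde\mu_j$ and $U\in\cW_{k_j}\otimes\mathbb C$ is constant. On such a term, $\Pi_{D'}-1$ acts by applying the multiplier $(\Pi_{\pm k_j+k}-\Pi_{\pm k_j})\chi_0(k/2\delta)$ to $\mu U$. After the substitution $k=\delta k'$, this multiplier has fixed compact support and is $O(\delta)$ with all derivatives. Its convolution kernel therefore has $L^1$ norm $O(\delta)$, which proves the second estimate.
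\epf

\paragraph{Inverting the linearization on $M$.}
Cover $M$, with bounded multiplicity, by balls of radius $\eps^{3/4}$ centered at points $x_i$. Choose subordinate cutoffs with $\sum_i\zeta_i^2=1$ and $|(\eps\nabla)^l\zeta_i|\le C_l\eps^{l/4}$. Near $x_i$, take one of the fixed charts and center it at $x_i$. Compose it with a linear map so that it induces the above coordinates on $T_{x_i}M$, and dilate by $1/\eps$. The leaves are then given by $y^0=\mathrm{const}$, and $\theta$ is a constant multiple of $\dd y^0$. Trivialize all bundles by the undilated coordinate frames, and define:
\[
Gr=\sum_i\zeta_i\,G_{x_i}(\zeta_ir).
\]
Our norms are suprema of local norms and the multiplicity is bounded, so $\tn{Gr}\le C_\delta\|r\|_5$.

On the support of $\zeta_i$ we have $|y|\le C\eps^{-1/4}$. There, the coefficients of $T$ and $T_{x_i}$ differ by $O(\eps^{1/2})$, together with all their $y$-derivatives. The largest error is the term $O(\eps|y|^2)$ in the phases. Commuting $T_{x_i}$ with $\zeta_i$ produces coefficients of size $O(\eps^{1/4})$. All these error operators involve only derivatives controlled by $\tn{\cdot}$, since $B$ and the parts of $P$ acting on $q_1,q_2$ are leafwise. Lemma 3 gives:
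\[
\|TGr-r\|_5\le(C\delta+C_\delta\eps^{1/4})\|r\|_5.
\]
We fix $\delta$ so that the factor on the right is at most $1/4$ for all small $\eps$.

\paragraph{The exact solution.}
Consider the map:
\[
\Phi(r)=E\big(z_0+v((p^\circ,q^\circ)+Gr)\big)-E(z_0)-e.
\]
By \eqref{exp}, its derivative on the unit ball of $\|\cdot\|_5$ is $\Phi'(r)=TG+O(\|r\|_5+\eps^{1/2})$. Hence $\|\Phi'(r)-1\|\le1/2$ on a ball whose radius is independent of $\eps$. By \eqref{approx}, $\|\Phi(0)\|_5=O(\eps^{1/2})$. For small $\eps$, the iteration:
\[
r_0=0,\qquad r_{i+1}=r_i-\Phi(r_i)
\]
therefore stays in this ball and converges to a zero $r$ of $\Phi$, with $\|r\|_5=O(\eps^{1/2})$.

The corresponding section $z_\eps$ satisfies \eqref{lin2} and $E(z_\eps)=E(z_0)+e$. Furthermore:
\[
\|z_\eps-z_0-\eps^{1/2}W^\circ\|_6=O(\eps),\qquad|W^\circ|+\eps|\nabla W^\circ|\le C\sqrt\varsigma+O(\eps),
\]
where the last constant $C$ depends only on $\cK$. For small $\eps$, this shows that $z_\eps$ takes values in $\cU$ and gives the estimate in \eqref{main}.

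\paragraph{Smoothness.}
Now fix $\eps$, and allow constants to depend on it. Put $\cG r=v(Gr)$. By construction, $\cG$ is a finite sum of operators $a\,\mathfrak m(D)\,a'$ in the charts above, where $a,a'$ are smooth with compact support and:
\[
|\partial_K^I\mathfrak m(K)|\le C_I\langle K\rangle^{-1}\langle k\rangle^{-|I|}
\]
for all multi-indices $I$. (Exponential factors are moved to the left, which only translates the multipliers.) Thus $\cG:H^l\to H^{l+1}$ is bounded for every $l$, and all the iterates $r_i$ are smooth.

The commutator $[\nabla_X,\cG]$ has the same mapping property whenever $\theta(X)$ is constant. Indeed, in the charts, $X=X^0\partial_0+\sum_{a\ge1}X^a\partial_a$ with $X^0$ constant. The only terms of a new type contain $[\mathfrak m(D),X^a]\partial_a$ with $a\ge1$, where we may cut off $X^a$ to have compact support. Up to a constant factor, their kernels in Fourier space are:
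\[
\widehat{X^a}(K-K')\big(\mathfrak m(K)-\mathfrak m(K')\big)k'_a.
\]
By the mean value theorem, this is $O(\langle K'\rangle^{-1}\langle K-K'\rangle^{-L})$ for every $L$, and Schur's test applies.

Finitely many such vector fields span $TM$ at every point. Let $\partial$ be a product of $j\ge1$ of the corresponding operators $\nabla_X$. Assume inductively that the $r_i$ are bounded in $H^{4+j}$. Then the fields $v_i=v(p^\circ,q^\circ)+\cG r_i$ are bounded in $H^{5+j}$, and $\cG\partial r_i-\partial v_i$ is bounded in $H^6$. All derivatives of $v_i$ of order at most $j$ are bounded in the algebra $H^5$. By the Leibniz rule, both $\partial\Phi(r_i)$ and $\Phi'(r_i)\partial r_i$ therefore differ from $\cA(v_i)\nabla\partial v_i$ by terms bounded in $H^5$. Consequently:
\[
\|\partial r_{i+1}\|_5\le\|(1-\Phi'(r_i))\partial r_i\|_5+C_j\le\tfrac12\|\partial r_i\|_5+C_j.
\]
Thus the $r_i$ are bounded in $H^{5+j}$. By induction, $r$ and $z_\eps$ are smooth. This completes the proof of Proposition 3.
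\epf

\subsection{Limits of supersymmetric structures}

\noindent{\bf Proof of Theorem 2.}
Equations \eqref{lin} are equivalent to:
\[
\dd(e^{3\Delta}V)=0,\qquad\dd(e^{9\Delta}V\wedge\psi)=0,\qquad\dd\Theta=8\kappa\,\Xi.
\]
These pass to uniform limits in the sense of distributions. Any structure which is a $C^0$ limit of supersymmetric ones is therefore a subsolution.

Conversely, let $z_0$ be a subsolution and let $\cK\subset\cU$ be a compact neighborhood of its image. For a large integer $L$, put $e=-E(z_0)/L$ and $\varsigma=(1+\sup|E(z_0)|)/L$. Apply Proposition 3 successively $L$ times with this $e$, choosing $\eps_1\le1$ and $\eps_{i+1}\le\eps_i/4$. The $C^0$ norms of the increments sum to at most $2C_\cK\sqrt\varsigma$. For large $L$, all intermediate sections thus stay in $\cK$, and the same constant applies at each step. The final section $z_L$ has $E(z_L)=0$, so it is supersymmetric and has the same $\momega$. Between two points at distance $d$, the section $z_L-z_0$ varies by at most:
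\[
C\sqrt\varsigma\sum_i\min\big(\eps_i^{1/2},\,d\,\eps_i^{-1/2}\big)\le C'\sqrt{\varsigma d},
\]
with $C,C'$ independent of $L$. Hence $\|z_L-z_0\|_{C^{1/2}}=O(L^{-1/2})$, which proves the first statement.

For $\alpha>1/2$, the space $C^\alpha$ embeds continuously in $H^{1/2}$. In coordinates, each differentiated term of \eqref{E} has the form $a\,\partial a'$, where $a,a'$ are smooth functions of the structure. For a test function $\zeta$, the pairing $\int\zeta a\,\partial a'$ is continuous on $H^{1/2}\times H^{1/2}$. Thus $E=0$ also passes to $C^\alpha$ limits, which proves the second statement.
\epf

\subsection{Topological obstructions}

It remains to decide when subsolutions exist. We use Gromov's convex integration theorem \cite{Gromov}, \cite[Ch.~18]{EM}: every section of an open, ample, first-order differential relation is homotopic, through such sections, to the one-jet of a solution. Here {\em ample} means that, in each principal affine subspace of the jet bundle, every path component of the relation has the whole subspace as its convex hull.

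\paragraph{Proposition 4.}
Let $\theta$ be a nowhere-vanishing closed one-form. Every homotopy class of positive sections of $\Lambda^4\cD^\ast$ contains the first component of a subsolution with $b=0$.

\pf
Consider the open relation on three-forms $\beta\in\Omega^3(M)$ which requires $(\dd\beta)|_\cD$ to be positive. The map from one-jets of $\beta$ to $\Lambda^4\cD^\ast$ is linear and surjective, so every positive section lifts to a section of the relation.

Along a principal subspace with conormal $K$, the form $\Psi=(\dd\beta)|_\cD$ varies by $k\wedge\beta'$, where $k=K|_\cD$ and $\beta'$ is arbitrary. If $k=0$, the subspace lies either entirely inside or entirely outside the relation. If $k\ne0$, take a point of the relation in the subspace. Normalize $k$ in the metric of $\Psi$ and write $\Psi=\pm\frac12J^2+k\wedge\Upsilon_-$ as in \eqref{su3}. The set of $\Upsilon\in\Lambda^3(k^\perp)^\ast$ for which $\pm\frac12J^2+k\wedge\Upsilon$ is positive is an open cone. Its component through $\Upsilon_-$ contains $-\Upsilon_-$, as one sees by rotating $k^\perp\simeq\mathbb C^3$ by $e^{i\phi}$ with $0\le\phi\le\pi/3$. The convex hull of this component is an open cone containing zero, so it is the whole space. The relation is therefore ample, and we obtain a positive $\Psi$ with $\dd_\perp\Psi=0$ in the given class.

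Next, following \cite{Calabi}, we construct a closed $\Theta$ with $\theta\wedge\Theta>0$. Choose $X$ with $\theta(X)=1$; its flow $\mathrm{Fl}$ preserves $\theta$. Since $\theta$ has no zeros, it is not exact. Through any point $x$ there is thus a smooth loop $\ell:\R/\Z\to M$ with $\ell(0)=x$ and $a=\int_\ell\theta>0$. The loop:
\[
s\mapsto\mathrm{Fl}_{as-\int_0^s\ell^\ast\theta}\big(\ell(s)\big)
\]
passes through $x$, and $\theta$ takes the value $a$ on its velocity. After a small perturbation fixing $x$, it is embedded. It then has a neighborhood $S^1\times D^7$ in which $\theta$ is positive along every circle. Pulling back a suitably oriented bump form from $D^7$ gives a closed seven-form whose product with $\theta$ is non-negative, and positive near $x$. A finite sum of these forms gives $\Theta$. The section $(\Psi,\Theta,0)$ lies in $\cU$ and satisfies \eqref{lin2}.
\epf

\noindent{\bf Proof of Theorem 1.}
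Under either (A) or (B), $M$ is spin and $\momega$ has no zeros. By Tischler's theorem \cite{Tischler}, $M$ then fibers over $S^1$, so its Euler characteristic and signature vanish. The Euler number of the positive spinor bundle is therefore \cite[\S1.1]{CN}:
\[
e(S^+)=24\hat A(M)+\tfrac12\big(\chi(M)-3\,\mathrm{sign}(M)\big)=24\hat A(M).
\]
If (A) holds, the positive chirality part of $\xi$ has no zeros, so $\hat A(M)=0$. This is the necessary condition already found in \cite{g2}.

If (B) holds, the rank eight bundle $S^+$ has a unit section. Since $S^+$ is also the spinor bundle of $\cD=\ker\momega$, this section defines a $G_2$ structure on $\cD$. Given any such $G_2$ structure, Proposition 4 provides a subsolution $z_0$ in its homotopy class. Proposition 3 with $e=-E(z_0)$ gives a supersymmetric structure with the same $\momega$. For small $\eps$, it lies in the same homotopy class.
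\epf

\paragraph{Corollary.}
The manifold $M$ carries an everywhere non-chiral solution of \eqref{susy} if and only if:
\[
\boxed{M\text{ is spin},\qquad M\text{ fibers over }S^1,\qquad\hat A(M)=0.}
\]
On such a manifold, a class in $H^1(M,\R)$ is the electric flux class $[\mathbf f]$ of such a solution if and only if it contains a nowhere-vanishing closed form.

\pf
Combine Theorem 1 with Tischler's theorem and the identity $[\mathbf f]=[\momega]$.
\epf

\paragraph{Remark.}
Latour's criterion \cite{Latour} for the existence of a nowhere-vanishing closed form, used in \cite{BL} as an obstruction to supersymmetry, is thus also sufficient when $M$ is spin and $\hat A(M)=0$. The last condition cannot be dropped, since there are spin mapping tori of seven-manifolds with nonzero $\hat A$-genus \cite{CN}.

\subsection{Topology of the foliations which occur}

Theorem 1 applies to $S^1\times L$ for {\em every} closed, connected spin seven-manifold $L$. Each such $L$ is therefore a leaf of a supersymmetric foliation. Adding a small closed one-form on $L$ to the angular form of $S^1$ gives period groups of any rank between $1$ and $1+b_1(L)$. Hence the minimal foliations discussed in \cite{BL} occur with every rank greater than one. Every linear codimension one foliation of $T^8$ occurs as well, including those with Liouville slopes.

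\paragraph{Remark on the field equations.}
Our solutions satisfy $\dd\mathbf f=0$, but we make no claim about the Bianchi identity for $F$ or the equations of motion. These impose further restrictions, by a standard argument (compare \cite{Witten}). The Einstein equations force the totally geodesic slice $\mathbb H^2\times M$ to have non-negative scalar curvature. With $\tilde g=e^{2\Delta}g$ and $h=e^{3\Delta/2}$, this reads:
\[
\big(-\tfrac83\tilde\nabla^2+R_{\tilde g}\big)h\ \ge\ 8\kappa^2e^{-2\Delta}h>0.
\]
The conformal Laplacian $-\frac{14}3\tilde\nabla^2+R_{\tilde g}$ is then positive, so $M$ admits a metric of positive scalar curvature. This excludes $T^8$ \cite{GL}. By Theorem 1, no such restriction follows from \eqref{susy} alone.

\end{document}
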